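# Infinitely many coexisting stable solutions in the two-mode model of second-order optical processes

Claude

*Autonomous unpublished manuscript*

## Abstract

The pumped and damped two-mode system describing second-harmonic and subharmonic generation is known to have a few coexisting periodic solutions. We prove that their number has no upper bound. For any damping constants $\gamma_1>0$, $\gamma_2\ge 0$ and any $N$, the two pumps can be chosen so that $N$ asymptotically stable periodic solutions coexist. To leading order these solutions are given by Jacobi elliptic functions. If $\gamma_2>0$, they coexist with a strange attractor for a set of pump amplitudes of positive measure. If $\gamma_2>2\gamma_1$, there are pump amplitudes at which infinitely many asymptotically stable periodic solutions coexist. All results are analytical.

## 1 Introduction

A dissipative nonlinear system can have several attractors at one set of parameter values, so that the initial conditions decide its final state. In optics, this generalized multistability was observed in a modulated laser [1]. Newhouse [2] showed that a smooth map may even have infinitely many stable periodic orbits. Whether a given physical model with few parameters does so is a separate question, and a simulation cannot settle it.

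We ask this question for the standard two-mode model of a cavity with a quadratic nonlinearity. Its steady states, bistability and self-pulsing were analysed in [3, 4, 5], and chaos was found numerically in [5, 6]. Śliwa, Szlachetka and Grygiel [7] (see also [8]) gave pairs of coexisting harmonic solutions and followed numerically their escape to other states under detuning. The closest analytical work on complicated dynamics is that of Aceves, Holm, Kovačič and Timofeyev [9], who found homoclinic orbits of Shilnikov type. Such orbits produce chaotic invariant sets, which need not be attracting. We know of no earlier proof that the model has unboundedly many attractors, or a chaotic attractor.

Our aim is to prove both facts, and to show that the number of stable periodic solutions can be infinite. We use a strongly detuned pump just below the threshold of subharmonic generation, together with a weak pump of the fundamental mode. One quadrature then obeys a forced Duffing equation. That a detuned quadratic interaction imitates a cubic one is the familiar cascading effect [10]. We also use the Melnikov method [11], rescaling near a tangency [12], and theorems of Wang and Young [13] and of Gonchenko, Shilnikov and Turaev [14, 15].

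The main work lies in passing from the Duffing equation to the exact four-dimensional system. An infinite family of attractors of a limiting equation need not survive a perturbation, however small. Moreover, for $\gamma_2=0$ the two additional directions are neutral in the limit.

## 2 Equations of motion

The model, in the form used in [7], is

$$\frac{da}{dt}=-i\omega a-\gamma_1a+\epsilon a^*b+F_1e^{-i\Omega_1t},\tag{1}$$

$$\frac{db}{dt}=-2i\omega b-\gamma_2b-\tfrac12\epsilon a^2+F_2e^{-i\Omega_2t}.\tag{2}$$

Here $a$ and $b$ are the complex amplitudes of the fundamental and the second harmonic. The constants $\omega,\epsilon,\gamma_1,\gamma_2$ describe the cavity, and $F_{1,2}$, $\Omega_{1,2}$ describe the pumps. All are real. The quantity $|a|^2+2|b|^2$ grows at most exponentially in either direction of time, so solutions exist for all $t$. If the pumps have a common period $T$, the stroboscopic map over $T$ is an analytic diffeomorphism of $\mathbb R^4$.

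The pair studied in most detail in [7] occurs for $\Omega_1=\omega$, $\Omega_2=2\omega$, $\gamma_2=0$:

$$a=\mp\sqrt{2F_2/\epsilon}\;e^{-i\omega t},\qquad b=\Big(\frac{\gamma_1}{\epsilon}\pm\frac{F_1}{\sqrt{2\epsilon F_2}}\Big)e^{-2i\omega t}.$$

Real perturbations of these amplitudes obey a planar linear system with trace $\pm\epsilon F_1/\sqrt{2\epsilon F_2}$. One solution of the pair is therefore unstable. Below we count only stable solutions.

By a *strange attractor* we mean an attracting set of the stroboscopic map that carries a Sinai–Ruelle–Bowen (SRB) measure. This is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

**Theorem.** *Let $\omega,\epsilon,\gamma_1>0$, $\gamma_2\ge0$ and $N\ge1$ be given. There are pump frequencies $\Omega_1,\Omega_2>0$ with a least common period $T$, an amplitude $F_2>0$, and an open interval $\mathcal F$ of amplitudes $F_1>0$ with the following properties.*

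*(a) For every $F_1\in\mathcal F$, the system (1)–(2) has asymptotically stable periodic solutions with least periods $3T,5T,\dots,(2N+1)T$.*

*(b) If $\gamma_2>0$, the system also has a strange attractor for all $F_1$ in a subset of $\mathcal F$ of positive Lebesgue measure.*

*(c) If $\gamma_2>2\gamma_1$, the system has infinitely many asymptotically stable periodic solutions for all $F_1$ in a residual (hence dense) subset of a subinterval of $\mathcal F$.*

*The interval $\mathcal F$ can be taken arbitrarily close to zero.*

Parts (a), (b) and (c) are proved in Sections 2.3, 3 and 4. Three calculations are left to the Appendix.

### 2.1 Large-detuning limit

For $\nu>0$ and a large integer $l$, put

$$\Omega_1=2l\nu,\qquad \Omega_2=2(2l-1)\nu,\qquad T=\pi/\nu,$$

and introduce

$$\Delta=\frac{\Omega_2}{2}-\omega,\quad \eta=\frac{\nu}{2\Delta},\quad g_{1,2}=\frac{\gamma_{1,2}}{\nu},\quad \delta=2g_1,\quad \kappa=1-g_1^2,\quad p=\frac1{2\eta}-\kappa\eta .$$

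We make $\delta$ small by choosing $\nu$ large. The integer $l$ is always chosen last, and $\eta\to0^+$ as $l\to\infty$. Constants in $O(\eta)$ may depend on all earlier choices. The pump amplitudes are

$$\epsilon F_2=\nu p\sqrt{\gamma_2^2+4\Delta^2},\qquad \epsilon F_1=\sqrt2\,\nu^2\eta\,\delta\,r,\tag{3}$$

where $r$ is a control parameter of order one. In particular, $F_1\to0$ as $l\to\infty$.

Define the phase $\chi$ by $e^{-2i\chi}=-(2\Delta+i\gamma_2)/\sqrt{\gamma_2^2+4\Delta^2}$, and substitute

$$\epsilon a=\nu A\,e^{i(\chi-\Omega_2t/2)},\qquad \epsilon b=\nu(C-ip)\,e^{i(2\chi-\Omega_2t)},\qquad \tau=\nu t+\chi .\tag{4}$$

With a prime denoting $d/d\tau$, Eqs. (1)–(2) become

$$\begin{aligned}A'&=\Big(\frac{i}{2\eta}-g_1\Big)A+(C-ip)A^*+\sqrt2\,\eta\delta r\,e^{-i\tau},\\ C'&=\Big(\frac i\eta-g_2\Big)C-\frac12A^2 .\end{aligned}\tag{5}$$

Next introduce real variables $X,Y$ and a complex variable $W=U+iV$ by

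$$A=\sqrt2\,(X-i\eta Z),\qquad Z=Y+g_1X,\qquad C=\eta\,(W-iX^2).\tag{6}$$

Equations (5) are then exactly equivalent to

$$\begin{aligned}X'&=Y+\eta(XU+\delta r\cos\tau)-\eta^2Z(\kappa+V-X^2),\\ Z'&=-g_1Z-\kappa X+X^3-XV+\delta r\sin\tau-\eta ZU,\\ W'&=(i/\eta-g_2)W+i\,(g_2X^2+2XZ+2XX')+\eta Z^2 .\end{aligned}$$

Writing $q=(g_2+\delta)X^2+4XY$, we get

$$Y'=-\delta Y-X+X^3+\delta r\sin\tau-XV+O(\eta),\qquad W'=(i/\eta-g_2)W+iq+O(\eta).$$

The coupling terms $-XV$ and $iq$ are removed by the change of variables

$$w=W+\eta\,q(X,Y),\qquad y=Y-\eta X\,\mathrm{Re}\,w,\tag{7}$$

which has a polynomial inverse. Indeed, $(i/\eta)W=(i/\eta)w-iq$ and $\eta\,\mathrm{Re}\,w'=-V+O(\eta)$. Hence

$$\begin{aligned}X'&=y+\eta R_1,\\ y'&=-\delta y-X+X^3+\delta r\sin\tau+\eta R_2,\\ w'&=(i/\eta-g_2)w+\eta R_3,\end{aligned}\tag{8}$$

where the $R_i$ are polynomials in $X,y,w,w^*,r,\eta,\cos\tau,\sin\tau$.

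Over one period $T$, the factor $e^{-i\Omega_2t/2}$ in (4) changes sign, while $e^{-i\Omega_2t}$ is unchanged. The stroboscopic map of (1)–(2), taken from $\tau=0$, is therefore

$$Q_\eta:\ (X(0),y(0),w(0))\mapsto(-X(\pi),-y(\pi),w(\pi)).$$

Let $Q$ be the corresponding map $(X(0),X'(0))\mapsto-(X(\pi),X'(\pi))$ of the Duffing equation

$$X''+X-X^3=\delta\,(r\sin\tau-X').\tag{9}$$

Its Jacobian determinant is $e^{-\pi\delta}$.

**Lemma 1.** *For fixed $\nu$ and $l\to\infty$,*

$$Q_\eta(X,y,w)=\big(Q(X,y),\,\Lambda w\big)+O(\eta),\qquad \Lambda=e^{-\pi g_2}e^{-2\pi i\omega/\nu}.\tag{10}$$

*The estimate holds with all derivatives in $(X,y,w,r)$, uniformly on compact sets on which $Q$ is defined. The same is true for any fixed iterate.*

*Proof.* Put $w=e^{i\tau/\eta}\hat w$ in (8). The term $i/\eta$ disappears. The fast phase remains only in the remainders, through factors of modulus one that do not depend on the variables or on $r$. The vector field and its derivatives in $(X,y,\hat w,r)$ thus differ by $O(\eta)$, uniformly in $\tau$, from those of (9) combined with $\hat w'=-g_2\hat w$. Gronwall's inequality, applied to the equations and their variational equations, gives the same estimate for the solutions on $[0,\pi]$. Finally, $e^{i\pi/\eta}=e^{-2\pi i\omega/\nu}$, because $1/\eta=2(2l-1)-2\omega/\nu$. ∎

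### 2.2 Autonomous case

For $\delta=0$, Eq. (9) conserves $h=\frac12X'^2+\frac12X^2-\frac14X^4$. Its closed orbits are

$$X_h(\tau)=\sqrt{\frac{2k^2}{1+k^2}}\;\mathrm{sn}\Big(\frac{\tau}{\sqrt{1+k^2}},k\Big),\qquad h=\frac{k^2}{(1+k^2)^2},\qquad 0<k<1.\tag{11}$$

The function $X_h$ changes sign after the half-period $\Pi(h)=2K\sqrt{1+k^2}$, where $K=K(k)$ is the complete elliptic integral of the first kind. We have $d\Pi/dh>0$, and $\Pi$ runs from $\pi$ to $\infty$ as $h$ runs from $0$ to $1/4$. So for each odd $m\ge3$ there is exactly one level $h_m$ with $\Pi(h_m)=m\pi$. We write $k_m$ and $X_m$ for the corresponding modulus and solution.

With $\tilde K=K(\sqrt{1-k^2})$, the Fourier series of the elliptic sine is

$$\mathrm{sn}(u,k)=\frac{\pi}{kK}\sum_{n=1,3,\dots}\frac{\sin(n\pi u/2K)}{\sinh(n\pi\tilde K/2K)} .$$

For $X_m$, the term $n=m$ is the one proportional to $\sin\tau$. It gives

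$$I_m:=\int_0^{m\pi}X_m'\cos\tau\,d\tau=\frac{\sqrt2\,\pi}{\sinh\big(\tilde K\sqrt{1+k_m^2}\big)} .\tag{12}$$

We also put $J_m=\int_0^{m\pi}X_m'^2\,d\tau$ and $r_m=J_m/I_m$.

At $h=1/4$, the separatrix $X=\tanh(\tau/\sqrt2)$ joins the saddles $X=-1$ and $X=1$. The same two integrals, taken along it over the whole line, and their ratio are

$$I_*=\frac{\sqrt2\,\pi}{\sinh(\pi/\sqrt2)},\qquad J_*=\frac{2\sqrt2}{3},\qquad r_*=\frac{J_*}{I_*}=\frac{2}{3\pi}\sinh\frac{\pi}{\sqrt2}.$$

In Appendix 6.1 we show that

$$r_m<r_*\qquad\text{for every odd } m\ge3.\tag{13}$$

### 2.3 Subharmonic resonance solutions of the nonautonomous system

By (13), we can fix a compact interval $\mathcal R$ that contains $r_*$ in its interior and lies above $r_3,r_5,\dots,r_{2N+1}$. The interval $\mathcal F$ of the Theorem is the image of the interior of $\mathcal R$ under (3). The estimates in this section are uniform for $r\in\mathcal R$.

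Let $m\in\{3,5,\dots,2N+1\}$. Give the point $(X_h(-\theta),X_h'(-\theta))$ the coordinates $(\theta,h)$. Since $m$ is odd, $Q^m$ is the flow of (9) over $[0,m\pi]$ followed by a change of sign. Near $h=h_m$ it reads

$$\bar\theta=\theta+\Pi(h)-m\pi+O(\delta),\qquad \bar h=h+\delta\,\mathcal M(\theta,h)+O(\delta^2),$$

$$\mathcal M(\theta,h)=\int_0^{m\pi}X_h'(\tau-\theta)\,\big[r\sin\tau-X_h'(\tau-\theta)\big]\,d\tau ,$$

with smooth remainders. At $h=h_m$ the integrand has period $m\pi$, and $X_m'$ is even. Therefore $\mathcal M(\theta,h_m)=rI_m\sin\theta-J_m$. This function has the simple zero

$$\theta_m=\pi-\arcsin(r_m/r),\qquad \cos\theta_m<0 .$$

Apply the implicit function theorem to $\bar\theta-\theta=0$ and $(\bar h-h)/\delta=0$. For small $\delta$ it gives a fixed point $(\theta_m,h_m)+O(\delta)$ of $Q^m$.

The derivative $B_0$ of $Q^m$ at this point satisfies

$$\det B_0=e^{-m\pi\delta}<1,\qquad \det(B_0+1)=4+O(\delta)>0,$$

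$$\det(B_0-1)=-\delta\,rI_m\cos\theta_m\,\frac{d\Pi}{dh}(h_m)+O(\delta^2)>0 .$$

For a real $2\times2$ matrix, these three inequalities place both eigenvalues inside the unit circle.

For $\delta=0$, the map $Q$ shifts $\theta$ on the level $h_m$ by $-(m+1)\pi$ modulo $2m\pi$. This shift has order $m$. The point found above therefore has least period $m$.

It remains to return to the full system. The limit map in (10) has the same periodic point, with $w=0$ and with two additional multipliers, $\Lambda^m$ and its conjugate.

#### 2.3.1 The case $\gamma_2>0$

Here $|\Lambda|<1$, so all four multipliers lie inside the unit circle. By Lemma 1, the periodic point and its stability persist for $Q_\eta$ when $l$ is large.

#### 2.3.2 The case $\gamma_2=0$

This is the good frequency conversion limit considered in [7]. Now $|\Lambda|=1$. Choose $\nu$ with $\omega/\nu$ irrational, so that $\Lambda^m$ is not real. Since $1$ is not a multiplier, the periodic point persists for large $l$. Two of its multipliers stay inside the unit circle. The other two form a complex conjugate pair $\Lambda_\eta,\Lambda_\eta^*$, with $\Lambda_\eta$ close to $\Lambda^m$. Appendix 6.2 shows that

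$$\ln|\Lambda_\eta|^2=-4\delta\eta^2\int_0^{m\pi}X^2\,d\tau+O(\eta^3),\tag{14}$$

where $X$ is taken along the periodic solution. The integral tends to a positive limit as $\eta\to0$, so $|\Lambda_\eta|<1$ for large $l$. Physically, the undamped mode loses energy through its coupling to the damped one.

In both cases we obtain an asymptotically stable solution of (1)–(2) for each $m=3,5,\dots,2N+1$:

$$a_m(t)=\frac{\sqrt2\,\nu}{\epsilon}\,e^{i(\chi-\Omega_2t/2)}\,\big[X_m(\nu t+\chi-\theta_m)+O(\delta)+O(\eta)\big],\tag{15}$$

$$b_m(t)=-\frac{i\nu}{\epsilon}\,e^{i(2\chi-\Omega_2t)}\,\Big\{p+\eta\big[X_m^2(\nu t+\chi-\theta_m)+O(\delta)+O(\eta)\big]\Big\}.\tag{16}$$

Any period of a solution is a period of both pumps, and hence a multiple of $T$. The least period of (15)–(16) is therefore $mT$. This proves part (a).

## 3 Chaotic behaviour

From now on $\gamma_2>0$. For small $\delta$, the map $Q^2$ has saddle fixed points $O_\pm$ near $(\pm1,0)$, and $Q$ exchanges them. The Melnikov expansion [11] for the splitting of $W^u(O_-)$ and $W^s(O_+)$, measured by the energy $h$, is

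$$\delta\,\big[\,rI_*\sin\theta-J_*+O(\delta)\,\big].$$

Here $\theta$ parametrizes the separatrix, and the remainder is smooth in $\theta,r,\delta$. At $\delta=0$, $\theta=\pi/2$, $r=r_*$, the bracket and its first $\theta$-derivative vanish. Its second $\theta$-derivative and its $r$-derivative do not. By the implicit function theorem, the two manifolds have a quadratic tangency at some $r=r(\delta)=r_*+O(\delta)$, and it splits with nonzero speed as $r$ varies. For small $\delta$, the value $r(\delta)$ is interior to $\mathcal R$.

The multipliers $0<\lambda<1<\sigma$ of $Q^2$ at $O_-$ satisfy $\lambda\sigma=e^{-2\pi\delta}$. At $r=r(\delta)$, the ratio

$$\frac{\ln\lambda}{\ln\sigma}=-1-\frac{2\pi\delta}{\ln\sigma}$$

is continuous in $\delta$, differs from $-1$, and tends to $-1$ as $\delta\to0$. It is therefore irrational for some arbitrarily small $\delta$. We fix such a $\delta$, small enough for Section 2.3. This fixes $\nu$.

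**Lemma 2.** *There are odd integers $n\to\infty$ with the following property. For each of them there are local coordinates $(\zeta,\xi)$ and a change of parameter $r\mapsto M$ in which*

$$Q^n(\zeta,\xi)=(M+\zeta^2+\xi,\ 0)+o(1).\tag{17}$$

*The remainder tends to zero in the $C^4$ norm on every compact set of $(\zeta,\xi,M)$. For bounded $M$, the corresponding values of $r$ tend to $r(\delta)$.*

This is the usual rescaling near a tangency [12], applied to a saddle orbit of period two. The proof is in Appendix 6.3.

We use the following case of the main theorem of Wang and Young [13]. They combined their planar theory with such a rescaling in [16].

**Wang–Young theorem.** *Let $\mathcal B$ be the product of a closed interval and a closed ball centred at $0$. Let $F_M$ be a $C^3$ family of maps from $\mathcal B$ into the interior of the interval, with $F_M(\zeta,0)=M+\zeta^2$. Assume the following at $M=M_*$.*

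1. *The critical point $\zeta=0$ of this quadratic map lands on a repelling fixed point.*
2. *This coincidence is broken with nonzero speed as $M$ varies.*
3. *The derivative of $F_{M_*}$ at $(0,0)$ along the ball is not zero.*

*Then every $C^3$ family of embeddings $\mathcal B\to\mathcal B$ sufficiently $C^3$-close to $(F_M,0)$ has an SRB measure for a set of $M$ of positive Lebesgue measure.*

Take $F_M(\zeta,\xi,w)=M+\zeta^2+\xi$, for which condition 3 is clear. For $-2\le M\le-1$, the fixed point $\alpha=\frac12(1-\sqrt{1-4M})$ of $\zeta\mapsto M+\zeta^2$ is repelling. The critical orbit is $0\mapsto M\mapsto-\alpha\mapsto\alpha$ precisely when $M^2+M+\alpha=0$. The left side is positive at $M=-2$ and negative at $M=-1$. Its derivative $2M+1+(1-4M)^{-1/2}$ is negative in between. So there is a simple root $M_*\in(-2,-1)$, which gives conditions 1 and 2.

Let $\beta(M)=\frac12(1+\sqrt{1-4M})$ be the other fixed point. Choose the interval $[-\zeta_0,\zeta_0]$ with $|M_*|<\zeta_0<\beta(M_*)$, and a small ball in $(\xi,w)$. For $M$ near $M_*$, $F_M$ maps $\mathcal B$ into the interior of this interval.

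Since $|\Lambda|<1$, Lemma 2 shows that $(Q^n,\Lambda^nw)$ tends to $(F_M,0)$ in $C^3$ as $n\to\infty$. Fix a large $n$, and then take $l$ large. By Lemma 1, the exact map $Q_\eta^n$ is as close to $(F_M,0)$ as the Wang–Young theorem requires. It has an SRB measure in the trapping region $\mathcal B$ for a set of $r\in\mathcal R$ of positive measure. Averaging this measure over $n$ iterates gives an SRB measure for $Q_\eta$. This proves part (b).

The chaos is observable. The map $Q_\eta^n$ contracts all two-dimensional areas in $\mathcal B$, so the other three Lyapunov exponents are negative. An ergodic SRB measure without zero exponents describes the orbits of a set of initial conditions of positive volume [17].

## 4 Infinitely many coexisting states

We use the following case of the results of Gonchenko, Shilnikov and Turaev [14, 15].

**Gonchenko–Shilnikov–Turaev theorem.** *Let a smooth one-parameter family of diffeomorphisms have, at some parameter value, a saddle $O$ with a one-dimensional unstable manifold and unstable multiplier $\sigma_O$. Assume the following.*

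1. *The saddle has a real simple stable multiplier $\lambda_O$ with $|\lambda_O\sigma_O|<1$, and all other stable multipliers are smaller in modulus.*
2. *The manifolds $W^u(O)$ and $W^s(O)$ have a quadratic tangency that splits with nonzero speed.*
3. *The orbit of tangency does not lie in the strong stable manifold of $O$.*
4. *At the points of this orbit, the extended unstable manifold is transverse to the leaves of the strong stable foliation of $W^s(O)$.*

*Then, arbitrarily near that parameter value, there are intervals in which a residual set of parameters has infinitely many stable periodic orbits.*

The extended unstable manifold is a locally invariant surface that contains $W^u(O)$ and is tangent at $O$ to the eigendirections of $\lambda_O$ and $\sigma_O$. Conditions 1–4 are open: a family that is $C^3$-close near the orbit of tangency satisfies them at a nearby parameter value.

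The saddles $O_\pm$ cannot be used here. For small $\delta$ their stable multiplier is near $e^{-2\sqrt2\pi}$, whereas $|\Lambda|$ is near $1$, so condition 1 fails. We use instead a saddle of long period, whose contraction rate per unit of $\tau$ is close to $\delta$.

**A tangency of the rescaled map.** For $M$ near $-2$, the limit map in (17) has the fixed point $(\beta(M),0)$. At $M=-2$ we have $\beta=2$ and $d\beta/dM=-1/3$, and the multipliers are $4$ and $0$. The local stable manifold is a graph $\zeta=\zeta^s(\xi,M)$. The local unstable manifold lies in $\xi=0$.

The point $\zeta=0$ has the backward orbit $\sqrt2,\sqrt{2+\sqrt2},\dots$, which tends to $2$ and avoids the critical point. Hence a finite iterate of the local unstable manifold contains a graph over a neighbourhood of $\zeta=0$. Along the second image of this graph, the distance $\zeta-\zeta^s(\xi,M)$ from the local stable manifold equals

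$$\Psi(\zeta,M)=(\zeta^2+M)^2+M-\beta(M).$$

At $(\zeta,M)=(0,-2)$,

$$\Psi=\Psi_\zeta=0,\qquad \Psi_{\zeta\zeta}=-8,\qquad \Psi_M=-\tfrac83 .$$

Local invariant manifolds of a hyperbolic fixed point depend continuously on the family in the $C^3$ topology, even for noninvertible maps [12]. For large $n$, the map $Q^n$ therefore has a saddle $O$ near $(2,0)$, and the corresponding function $\Psi$ has a zero with $\Psi_\zeta=0$, $\Psi_{\zeta\zeta}\ne0$ and $\Psi_M\neq0$. As $Q^n$ is a diffeomorphism onto its image, the curve is regularly parametrized by $\zeta$. This zero is thus a quadratic homoclinic tangency that splits with nonzero speed. It occurs at an interior point of $\mathcal R$.

**The four-dimensional limit map.** Consider $(Q^n,\Lambda^nw)$. The multipliers of its saddle $(O,0)$ are

$$\sigma_O=4+o(1),\qquad \lambda_O=e^{-n\pi\delta}/\sigma_O,$$

together with two of modulus $e^{-n\pi g_2}$. The assumption $\gamma_2>2\gamma_1$ is the same as $g_2>\delta$. It gives $e^{-n\pi g_2}<\lambda_O$ for large $n$. Also $\lambda_O\sigma_O<1$, so condition 1 holds. Fix such an $n$, large enough for Section 3 as well.

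The map is a direct product. Its unstable manifold is $W^u(O)\times\{0\}$ and its stable manifold is $W^s(O)\times\mathbb C$, which gives condition 2. The strong stable manifold is $\{O\}\times\mathbb C$. The orbit of tangency lies in $w=0$ and differs from $(O,0)$, which gives condition 3. The strong stable leaves are the planes $\{\text{point}\}\times\mathbb C$, and the plane $w=0$ is an extended unstable manifold. These planes are transverse, which gives condition 4.

**The exact system.** By Lemma 1 and the openness of conditions 1–4, the family $Q_\eta^n$ satisfies them at an interior point of $\mathcal R$ for every large $l$. The theorem stated above therefore applies to the stroboscopic map of (1)–(2) itself. Each stable periodic orbit that it provides is an asymptotically stable periodic solution of (1)–(2). This proves part (c).

The parameters were chosen in the order $N$, $\mathcal R$, $\nu$, $n$, $l$. Every sufficiently large $l$ serves all the applicable parts at once. By (3), $\mathcal F$ tends to zero as $l\to\infty$. The Theorem is proved. ∎

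## 5 Conclusions

The two-mode model admits no bound on the number of coexisting stable states. In any cavity with a damped fundamental mode, two monochromatic pumps can support any prescribed number of stable periodic solutions. The solutions (15)–(16) are amplitude-modulated waves, so they cannot be found with a harmonic ansatz. They all exist at the pump level where the separatrices touch, and for $\gamma_2>0$ they coexist there with a strange attractor.

If $\gamma_2>2\gamma_1$, that is, if the second-harmonic mode has the lower quality factor, infinitely many stable periodic solutions coexist at suitable fixed pump parameters. We do not know whether this also happens for $\gamma_2\le2\gamma_1$. The proof gives no numerical estimate of the required detuning or of the basins of attraction.

## 6 Appendix

### 6.1 The threshold inequality (13)

Put $s=1-4h_m$, so that $1-s=4k_m^2/(1+k_m^2)^2$. The integral $J_m$ is half the area enclosed by the orbit. The derivative of this half-area with respect to $h$ is $\Pi(h)$. Therefore

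$$J_*-J_m=\int_{h_m}^{1/4}\Pi(h)\,dh\ge\frac{m\pi s}{4}.$$

For $m\ge3$ this gives $0<J_m/J_*\le1-2s$. In particular, $s<1/2$.

Gauss's formula $\tilde K=\pi/(2\,\mathrm{AGM}(1,k))$, where AGM is the arithmetic–geometric mean, gives $\tilde K\le\pi/(2\sqrt k)$. With $z=\pi/\sqrt2$,

$$\tilde K\sqrt{1+k_m^2}\le z\,(1-s)^{-1/4}\le z\,(1+0.4\,s).$$

The last step uses convexity on $[0,1/2]$ and $2^{1/4}<1.2$. The function $\ln\sinh$ is increasing and concave, and $z\coth z<2.5$. By (12),

$$\ln(I_*/I_m)\le0.4\,s\,z\coth z<s.$$

Hence $\ln(r_m/r_*)<-2s+s<0$.

### 6.2 The multipliers for $\gamma_2=0$

We follow the symplectic area, as in the theory of weakly damped Hamiltonian equilibria [18].

By Lemma 1 and the implicit function theorem, the periodic solution has $w(0)=O(\eta)$. Equation (8) then shows that $w=O(\eta)$ and that $X',y',w'$ are bounded on $[0,m\pi]$.

Let $E$ be the invariant plane of $DQ_\eta^m$ that belongs to the two multipliers near those of $B_0$. It is a graph $dw=L\,(dX,dy)^{\mathsf T}$, where $L=O(\eta)$ is a complex row vector. In the coordinates $(dX,dy)$, the map acts on $E$ by a matrix $B=B_0+O(\eta)$.

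Transport a unit vector of $E$ by the linearized flow. Then $dw=O(\eta)$, and the last equation of (8) gives

$$(dw)'=\frac i\eta\,dw+\eta f(\tau)+O(\eta^2),\qquad f=\partial_XR_3\,dX+\partial_yR_3\,dy .$$

Both $f$ and $f'$ are bounded. Variation of constants and one integration by parts yield

$$dw(\tau)=e^{i\tau/\eta}\,dw(0)+O(\eta^2).$$

At $\tau=m\pi$, the invariance of $E$ turns this into $L(B-\Lambda^m)=O(\eta^2)$. The eigenvalues of $B$ stay away from the unit circle, so $L=O(\eta^2)$. Thus $dw=O(\eta^2)$ on the transported plane throughout the period.

Evaluate the area forms

$$S_a=d\,\mathrm{Re}A\wedge d\,\mathrm{Im}A,\qquad S_b=d\,\mathrm{Re}\,C\wedge d\,\mathrm{Im}\,C$$

on a transported basis of $E$. From (6) and (7),

$$S_a=-2\eta\,dX\wedge dY,$$

$$S_b=\eta^2\,d(\mathrm{Re}\,w-\eta q)\wedge d(\mathrm{Im}\,w-X^2)=-8\eta^3X^2\,dX\wedge dY+O(\eta^4).$$

The value of $dX\wedge dY$ is bounded away from zero, so

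$$\frac{S_b}{S_a+S_b}=4\eta^2X^2+O(\eta^3).$$

In the linearization of (5), the contributions of the coupling terms $A^*dC$ and $-A\,dA$ to $(S_a+S_b)'$ cancel. The rotation terms and the term $(C-ip)\,dA^*$ preserve area. Hence $(S_a+S_b)'=-\delta S_a$. The final change of sign $A\mapsto-A$ preserves both forms. It follows that

$$\ln\det B=-\delta\int_0^{m\pi}\frac{S_a}{S_a+S_b}\,d\tau=-m\pi\delta+4\delta\eta^2\int_0^{m\pi}X^2\,d\tau+O(\eta^3).$$

Liouville's formula for (5) gives $|\Lambda_\eta|^2\det B=e^{-m\pi\delta}$. Equation (14) follows.

### 6.3 Proof of Lemma 2

The multipliers $\lambda,\sigma$ are nonresonant at $r=r(\delta)$. By Sternberg's theorem with parameters [19], there are coordinates near $O_-$ in which $Q^2$ is the linear map $\mathrm{diag}(\lambda,\sigma)$ for all nearby $r$. These coordinates can be taken of any prescribed finite smoothness in the point and in $r$.

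The map $Q$ takes $W^s(O_+)$ to $W^s(O_-)$. Hence an odd iterate $Q^{n_0}$ takes a piece of the unstable axis of $O_-$ to a curve that is quadratically tangent to the stable axis of $O_-$. For nearby $r$, the height of this curve has a nondegenerate extremum $\mu$, and $d\mu/dr\ne0$. Scale the unstable coordinate so that the extremum is attained at the image of $(0,1)$. Then

$$Q^{n_0}(u,1+v)=\big(\varphi(u,v),\ \mu+cu+dv^2+\psi(u,v)\big),\qquad \psi=O(u^2+|uv|+|v|^3).$$

All coefficients and functions depend smoothly on $\mu$. We have $d\ne0$ because the tangency is quadratic, and $c\ne0$ because $Q^{n_0}$ is a local diffeomorphism.

For $n=n_0+2j$, the map $Q^n$ is obtained by multiplying the two components by $\lambda^j$ and $\sigma^j$. Put $u_j=\lambda^j\varphi(0,0)$ and

$$v=\frac{\zeta}{d\,\sigma^{j}},\qquad u=u_j+\frac{\xi}{c\,d\,\sigma^{2j}},\qquad M=d\,\sigma^{2j}\big[\mu-\sigma^{-j}+cu_j+\psi(u_j,0)\big].$$

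Direct substitution gives

$$\bar\zeta=M+\zeta^2+\xi+d\,\sigma^{2j}\big[\psi(u,v)-\psi(u_j,0)\big],$$

$$\bar\xi=c\,d\,\sigma^{2j}\lambda^j\big[\varphi(u,v)-\varphi(0,0)\big].$$

On bounded sets of $(\zeta,\xi)$ we have $v=O(\sigma^{-j})$, $u-u_j=O(\sigma^{-2j})$ and $u_j=O(\lambda^j)$. Also $\psi_u=O(|u|+|v|)$ and $\psi_v=O(|u|+v^2)$. Both remainders, and their derivatives in $\zeta$ and $\xi$, are therefore $O((\lambda\sigma)^j+\sigma^{-j})$. This tends to zero because $\lambda\sigma<1$.

Bounded values of $M$ correspond to $\mu=O(\sigma^{-j})$, where $\partial M/\partial\mu=d\,\sigma^{2j}(1+o(1))$. So $M$ is an admissible parameter, the derivatives of $\mu(M)$ tend to zero, and $r\to r(\delta)$. Differentiating the remainders with respect to $\mu$ changes their bounds only by powers of $j$. The convergence thus holds with derivatives in $M$ as well. ∎

## References

[1] F. T. Arecchi, R. Meucci, G. Puccioni and J. Tredicce, Phys. Rev. Lett. **49**, 1217 (1982).

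[2] S. E. Newhouse, Topology **13**, 9 (1974); Publ. Math. IHÉS **50**, 101 (1979).

[3] P. D. Drummond, K. J. McNeil and D. F. Walls, Opt. Acta **27**, 321 (1980).

[4] P. Mandel and T. Erneux, Opt. Acta **29**, 7 (1982).

[5] L. A. Lugiato, C. Oldano, C. Fabre, E. Giacobino and R. J. Horowicz, Nuovo Cimento D **10**, 959 (1988).

[6] C. M. Savage and D. F. Walls, Opt. Acta **30**, 557 (1983).

[7] I. Śliwa, P. Szlachetka and K. Grygiel, *Coexisting solutions and their neighbourhood in the dynamical system describing second-order optical processes*, arXiv:nlin/0604074 (2006).

[8] I. Śliwa, P. Szlachetka and K. Grygiel, *Generation of strongly chaotic beats*, arXiv:0704.3428 (2007).

[9] A. Aceves, D. D. Holm, G. Kovačič and I. Timofeyev, *Homoclinic orbits and chaos in a second-harmonic generating optical cavity*, Phys. Lett. A **233**, 203 (1997).

[10] R. DeSalvo et al., Opt. Lett. **17**, 28 (1992).

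[11] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, 1983), Sections 4.5–4.6.

[12] J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press, 1993), Chapters 3 and 6 and Appendix 1.

[13] Q. Wang and L.-S. Young, *Toward a theory of rank one attractors*, Ann. of Math. **167**, 349 (2008).

[14] S. V. Gonchenko, D. V. Turaev and L. P. Shilnikov, *On the existence of Newhouse domains in a neighborhood of systems with a structurally unstable Poincaré homoclinic curve (the higher-dimensional case)*, Russian Acad. Sci. Dokl. Math. **47**, 268 (1993).

[15] S. V. Gonchenko, L. P. Shilnikov and D. V. Turaev, *On dynamical properties of multidimensional diffeomorphisms from Newhouse regions: I*, Nonlinearity **21**, 923 (2008).

[16] Q. Wang and L.-S. Young, *Strange attractors with one direction of instability*, Commun. Math. Phys. **218**, 1 (2001).

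[17] C. Pugh and M. Shub, *Ergodic attractors*, Trans. Amer. Math. Soc. **312**, 1 (1989).

[18] R. S. MacKay, Phys. Lett. A **155**, 266 (1991).

[19] F. Takens, *Partially hyperbolic fixed points*, Topology **10**, 133 (1971).
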